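\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathsf L}
\newcommand{\vv}{\mathsf v}
\newcommand{\red}{\mathrm{red}}
\numberwithin{equation}{section}

\begin{document}

\title[Distances in seminormal weakly Krull monoids]{A short proof of the interval theorem for distances in seminormal weakly Krull monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geroldinger and Zhong proved that the set of distances of a seminormal weakly Krull monoid, subject to some standard conditions, is empty or contains $1$, and that it is an interval under either of two further hypotheses. We give a short proof of their theorem. It starts from a positive integer which is not a distance and shows that no larger integer is one. The corresponding theorem for Krull monoids is not needed, and the two hypotheses appear as instances of a single weaker one.
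\end{abstract}

\maketitle

\section{Introduction and Main Result}\label{sec1}

In a $v$-noetherian monoid $H$, such as the monoid of nonzero elements of a noetherian domain, each non-unit $a$ is a product of atoms. The possible numbers of factors form a finite set $\LL(a)$, the set of lengths of $a$. A difference of two consecutive elements of some $\LL(a)$ is called a distance of $H$, and $\Delta(H)$ denotes the set of all distances.

Every finite nonempty set of positive integers whose minimum equals its greatest common divisor is the set of distances of a Krull monoid \cite{GS}. In contrast, Geroldinger and Yuan \cite{GY} showed that $\Delta(H)$ is an interval if $H$ is Krull and has prime divisors in all classes (see also \cite[Theorem 4.1]{GZ19}). Geroldinger and Zhong \cite[Theorem 1.1]{GZ} obtained the following extension, and our aim is to give it a simpler proof.

\begin{theorem}\label{main}
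Let $H$ be a seminormal $v$-noetherian weakly Krull monoid whose conductor $\mathfrak f=(H:\widehat H)$ is nonempty and whose localizations at minimal prime ideals are finitely primary. Assume that each class of $G=\mathcal C_v(H)$ contains some $\mathfrak p\in\mathfrak X(H)$ with $\mathfrak p\not\supset\mathfrak f$. Then $\Delta(H)$ is empty or has minimum $1$, and the following statements hold.
\begin{enumerate}
\item $\Delta(H)\subset\{1\}$ if $G$ is trivial, and $\Delta(H)=\N$ if $G$ is infinite.
\item Let $G$ be finite. Then $\Delta(H)$ is a finite interval, provided that $G$ is an elementary $2$-group or that at most one $\mathfrak p\in\mathfrak X(H)$ lies below more than one $\mathfrak P\in\mathfrak X(\widehat H)$.
\end{enumerate}
\end{theorem}

The standing assumptions hold for seminormal orders in number fields. Seminormality cannot be dropped, since there are quadratic orders whose smallest distance is $2$ (\cite{BGR,Re}).

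The proof in \cite{GZ} passes to a $T$-block monoid and descends from the largest distance to the largest distance of the monoid of zero-sum sequences over $G$, by means of a long case analysis. It then appeals to \cite{GY}. It also uses bounds for the distances of zero-sum sequences, their exact maximum for elementary $2$-groups, and the structure of sets of lengths over infinite groups. None of these results is needed here.

Instead we fix an integer $d\notin\Delta(H)$ and draw two consequences from its absence. First, $G$ is finite of exponent at most $d+1$. Second, a certain element $\pi^N$ of each local component of rank at least two has a factorization of length at most $d$. Now let $A$ be a smallest element with a distance larger than $d$. One contraction argument, which replaces Cases 1--4 of \cite[Proposition 3.2]{GZ}, shows that $A$ is a product of two atoms. The second consequence then shows that $A\pi^{-N}$ cannot be a product of two atoms, and this observation is the key to all that remains. The Krull case is proved along the way, and $|G|=2$ needs no separate treatment.

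Several devices are borrowed. Merging two primes into one goes back to the Krull case \cite{GY}. The norm, the contraction of local factors, the shift of $N$-th powers, the test element in Lemma \ref{local}, and the two substitutions in our last case all occur, in some form, in the proof of \cite[Proposition 3.2]{GZ}. What is new is the argument from a missing distance, in particular Lemma \ref{local} and Assertion {\bf A2}, and the uniform treatment it allows.

Section \ref{sec2} recalls the standard facts on which we rely. Section \ref{sec3} contains the proof, which yields slightly more than Theorem \ref{main}.2 (see Proposition \ref{key}).

\section{Background on weakly Krull monoids}\label{sec2}

Our terminology is that of \cite{GHK}. Monoids are commutative and cancellative, and $[a,b]$ is the (possibly empty) set of integers $x$ with $a\le x\le b$. For a monoid $H$ we write $\mathsf q(H)$ for its quotient group, $\widehat H$ for its complete integral closure, $H_{\red}$ for $H/H^\times$, and $\mathfrak X(H)$ for the set of its minimal nonempty prime ideals. The monoid of $v$-invertible $v$-ideals is $\mathcal I_v^*(H)$. Its elements of class zero in $\mathcal C_v(H)$ are the principal ideals, and these form a monoid isomorphic to $H_{\red}$. The free abelian monoid with basis $P$ is denoted by $\mathcal F(P)$.

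A reduced seminormal finitely primary monoid of rank $s$ has the form
\[
D=\{1\}\cup\pi\widehat D,\qquad\text{where}\quad \widehat D=\widehat D^\times\times\mathcal F(\{q_1,\ldots,q_s\})\quad\text{and}\quad \pi=q_1\cdots q_s
\]
(\cite[Lemma 3.4]{GKR}). We call $\vv_{q_1}(x),\ldots,\vv_{q_s}(x)$ the \emph{exponents} of $x\in D$ and write $\mu(x)$ for their minimum. Clearly $\mu(xy)\ge\mu(x)+\mu(y)$, with equality if $s=1$, and $\mu(x)=0$ only for $x=1$. Moreover, $x$ is a proper divisor of $y$ in $D$ if and only if each exponent of $x$ is smaller than the corresponding exponent of $y$. In particular, $\pi$ is a proper divisor of every $y$ with $\mu(y)\ge2$.

\begin{proposition}\label{known}
Let $H$ be as in Theorem \ref{main} and let $P=\{\mathfrak p\in\mathfrak X(H)\mid\mathfrak p\not\supset\mathfrak f\}$. Then $\mathfrak X(H)\setminus P$ is finite, say equal to $\{\mathfrak p_1,\ldots,\mathfrak p_n\}$ with $n\ge0$. Put $D_i=(H_{\mathfrak p_i})_{\red}$.
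\begin{enumerate}
\item There is an isomorphism $\mathcal I_v^*(H)\to\mathcal F(P)\times D_1\times\ldots\times D_n$ which is the identity on $P$.
\item $D_i$ is seminormal and finitely primary, and its rank is the number of $\mathfrak P\in\mathfrak X(\widehat H)$ with $\mathfrak P\cap H=\mathfrak p_i$.
\item If $G$ is finite, then so is $\Delta(H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the algebraic structure see \cite[Theorem 5.5]{GKR}; if $\mathfrak f=H$, then $H$ is Krull, $n=0$, and 1.\ is its divisor theory. The formula for the rank holds because the complete integral closure of $H_{\mathfrak p_i}$ is $(H\setminus\mathfrak p_i)^{-1}\widehat H$ (\cite[Section 2.3]{GHK}). Statement 3 is the classical finiteness theorem, valid also without seminormality (\cite[Theorems 3.6.4 and 3.6.7]{GHK}).
\end{proof}

Statement 3 will be used only to justify the word ``finite'' in Theorem \ref{main}.2.

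\section{Arithmetic of seminormal weakly Krull monoids}\label{sec3}

By Proposition \ref{known} we may work in the following setting. Let
\[
F=\mathcal F(P)\times D_1\times\ldots\times D_n\qquad\text{and}\qquad H=\{X\in F\mid [X]=0\},
\]
where $D_i$ is reduced, seminormal and finitely primary of rank $s_i$, and where $X\mapsto[X]$ is a homomorphism from $\mathsf q(F)$ to an abelian group $G$ which maps $P$ onto $G$. A \emph{prime} is an element of $P$. Atoms and lengths refer to $H$. Divisibility refers to $F$, and for elements of $H$ it agrees with divisibility in $H$. We will often use that $\max\LL(X)$ is the largest number of non-units of $H$ whose product is $X$.

For $X\in F$, let $\mu_i(X)$ be the value of $\mu$ at the $D_i$-component of $X$, let $|X|$ be the number of primes in $X$ counted with multiplicity, and put
\[
\|X\|=|X|+2\sum_{i=1}^n\mu_i(X).
\]
Then $\|XY\|\ge\|X\|+\|Y\|$, and $\|X\|=0$ only for $X=1$.

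Let $\pi_i\in D_i$ be the element $\pi$ of Section \ref{sec2}. Multiplying $q_1$ by a unit if necessary, we arrange that $\pi_i\in H$ whenever $\pi_i\widehat{D_i}^\times$ meets $H$. If $G$ is finite, let $N_i$ be the exponent of the subgroup $\{[x]\mid x\in\mathsf q(D_i)\}$. Then $\pi_i^{N_i}\in H$. If this element is a product of $N_i$ atoms, then all of them lie in $\pi_i\widehat{D_i}^\times$. Hence
\begin{equation}\label{normal}
\max\LL(\pi_i^{N_i})\le N_i,\qquad\text{with equality only if }\ \pi_i\in H.
\end{equation}

\begin{lemma}\label{replace}
Let $xR$ be an atom, where $x,R\in F$, $x\ne1$ and $\mu_i(R)=0$. Let $y\in F\setminus\{1\}$ with $[y]=[x]$. If $y\in D_i$, then $\max\LL(yR)\le\mu(y)$. If $y\in P$, then $yR$ is an atom.
\end{lemma}

\begin{proof}
No non-unit of $H$ divides $R$. So every atom dividing $yR$ has a nontrivial $D_i$-component if $y\in D_i$, and a factorization of $yR$ has no second factor if $y\in P$.
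\end{proof}

The next two lemmas describe the effect of a missing distance.

\begin{lemma}\label{group}
If $d\in\N\setminus\Delta(H)$, then $G$ is finite and $\exp(G)\le d+1$.
\end{lemma}

\begin{proof}
We choose one prime in each class and identify it with that class. Put $j=d+1$. By assumption, no element has the set of lengths $\{2,j+1\}$.

Suppose that $g\in G$ has finite order $N>j$, and let $X=(jg)\,g^N(-g)^j$. In a factorization of $X$, the atom containing the first term is $(jg)(-g)^j$ or $(jg)g^{N-j}$. The cofactors $g^N$ and $g^j(-g)^j$ have only the lengths $1$ and $j$, respectively. So $\LL(X)=\{2,j+1\}$, a contradiction.

Suppose that $g_1,\ldots,g_j\in G$ are nonzero and independent, or that they all equal one element of infinite order. Put $g_0=-(g_1+\ldots+g_j)$ and $X=\prod_{\nu=0}^jg_\nu(-g_\nu)$. The atom containing the term $g_0$ is $g_0g_1\cdots g_j$ or $g_0(-g_0)$, and again the cofactors have only the lengths $1$ and $j$, respectively. This is the same contradiction.

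Thus all orders in $G$ are at most $d+1$. So $G$ is a direct sum of cyclic groups, and there are at most $d$ nonzero summands.
\end{proof}

\begin{lemma}\label{local}
If $d\in\N\setminus\Delta(H)$ and $s_i\ge2$, then $\min\LL(\pi_i^{N_i})\le d$.
\end{lemma}

\begin{proof}
We drop the index $i$ and assume the contrary. By Lemma \ref{group} and \eqref{normal} we have $N=d+1\ge2$, $\LL(\pi^N)=\{N\}$, and $\pi\in H$. Call $z\in D$ \emph{flat} if all its exponents equal $1$. Then
\begin{equation}\label{flat}
\text{if $\LL(\pi^j)=\{j\}$, every atom $z\in D$ with all exponents less than $j$ is flat,}
\end{equation}
because $z$ divides $\pi^j$ and so occurs in a factorization of $\pi^j$ of length $j$.

In a factorization of $\pi^{N+1}$ into at least three atoms all exponents are less than $N$, so all factors are flat. Hence $\LL(\pi^{N+1})\subset\{2,N+1\}$, and $N-1\notin\Delta(H)$ forces $\LL(\pi^{N+1})=\{N+1\}$. Thus \eqref{flat} applies with $j=N+1$.

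Let $q=q_1$. Since $\mu(\pi q)=1$ and $\pi q$ is not flat, \eqref{flat} shows that $\pi q\notin H$. Choose a prime $p$ with $[p]=-[q]\ne0$ and consider
\[
Y=p\,\pi^{N+1}q=\pi^N\,(p\,\pi q)=(\pi q^N)\,(p\,\pi^Nq^{1-N}).
\]
Every atom dividing $Y$ has a nontrivial $D$-component. So the three bracketed factors are atoms, and $2,N+1\in\LL(Y)$. In a factorization of $Y$ of length $m\ge3$ all exponents are at most $N$. Hence the $m-1$ atoms not containing $p$ are flat, and the $D$-component of the remaining atom has $\mu=N+2-m$. As $\pi\in H$ cannot be a proper divisor of an atom, we get $m=N+1$. Therefore $\LL(Y)=\{2,N+1\}$ and $d\in\Delta(H)$, a contradiction.
\end{proof}

\begin{proposition}\label{key}
Let $G$ be finite, and suppose that at most one $i\in[1,n]$ satisfies both $s_i\ge2$ and $N_i\ge3$. If $d\in\N\setminus\Delta(H)$, then $\Delta(H)\subset[1,d-1]$.
\end{proposition}

\begin{proof}
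Assume the contrary. Choose $A\in H$ of minimal norm such that $\LL(A)$ has consecutive elements $k$ and $l>k+d$; note that $k\ge2$. Every element of smaller norm has all its distances below $d$. So if $A'\in H$ satisfies $\|A'\|<\|A\|$ and $\min\LL(A')\le k<\max\LL(A')$, then $A'$ has a length in $[k+1,k+d-1]$. For such an $A'$ it follows that
\begin{equation}\label{test}
\text{there is an } m\in\LL(A')\ \text{ with }\ m\notin\LL(A)\ \text{ and }\ m+1\notin\LL(A).
\end{equation}

Call a divisor $t$ of $A$ \emph{contractible} if it is of one of the following types:
\begin{itemize}
\item[(a)] $t$ is a product of two primes;
\item[(b)] $t=\pi_i$ for some $i$;
\item[(c)] $t\in D_i\setminus\{1\}$ for some $i$ with $\mu_i(A)\le2$.
\end{itemize}
Such a divisor exists: if $\mu_i(A)\ne0$ for some $i$, there is one of type (b) or (c), and otherwise there is one of type (a). If $t$ is contractible and $t\mid X_1\cdots X_r\mid A$ with $r\ge2$, then $t$ divides a product of two of the $X_\nu$. Indeed, this is clear for (a). For (b), any two factors with nontrivial $D_i$-component will do, if there are that many. For (c), there are at most two such factors.

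\medskip\noindent
{\bf A1.} \emph{We have $k=2$, and if $A=UV$ with atoms $U$ and $V$, then neither of them has a contractible divisor.}

\smallskip\noindent
\emph{Proof of {\bf A1}.} Let $t$ be contractible and let $p$ be a prime with $[p]=[t]$. For $X\in H$ with $t\mid X\mid A$ put $X'=Xt^{-1}p$. Then
\begin{equation}\label{contract}
\max\LL(X)-1\le\max\LL(X')\le\max\LL(X).
\end{equation}
For the left inequality, merge two factors of $X$ whose product is divisible by $t$, and replace $t$ by $p$. For the right one, replace $p$ by $t$ in a factor of $X'$.

We have $\|A'\|<\|A\|$ because $\|t\|\ge2$, and $\max\LL(A')\ge l-1>k$. In a factorization of $A'$ of length $m$, replacing $p$ by $t$ turns one atom into a product of one or two atoms, by \eqref{contract}. So $m$ or $m+1$ lies in $\LL(A)$. Thus \eqref{test} fails for $A'$, which means that $\min\LL(A')>k$.

Now let $A=U_1\cdots U_k$ be any factorization of length $k$. If $t$ divides $Y=U_1\cdots U_j$, then $A'=Y'U_{j+1}\cdots U_k$, and hence $\max\LL(Y)\ge\max\LL(Y')>j$. Taking $j=1$, we see that $t$ divides none of the $U_\nu$. After renumbering, $t$ divides $U_1U_2$, which therefore has a length greater than $2$. The least such length $m$ satisfies $m+k-2\in\LL(A)$, so that $m-2\ge l-k>d$. By minimality, $A=U_1U_2$. \hfill$\square$

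\medskip
From now on $l\ge d+3$, and
\begin{equation}\label{gap}
\LL(A)\cap[3,d+2]=\emptyset.
\end{equation}
Fix atoms $U,V$ with $A=UV$. By {\bf A1} and types (a) and (b), each of them contains at most one prime and has $\mu_i\le1$ for all $i$. Since $l\ge4$, the set $I=\{i\mid\mu_i(A)\ne0\}$ is nonempty. For $i\in I$, type (c) gives $\mu_i(A)\ge3$, and hence $\mu_i(U)=\mu_i(V)=1$ and $s_i\ge2$. By hypothesis we can therefore choose $i\in I$ such that
\[
I=\{i\}\qquad\text{or}\qquad N_i\le2.
\]
We write $D,\pi,N$ for $D_i,\pi_i,N_i$, and recall that $N\le d+1$. Let $a$, $b$ and $c=ab$ be the $D$-components of $U$, $V$ and $A$. Thus $\mu(a)=\mu(b)=1$ and $\mu(c)\ge3$.

\medskip\noindent
{\bf A2.} \emph{If $\mu(c)>N$, then $\min\LL(A\pi^{-N})\ge3$.}

\smallskip\noindent
\emph{Proof of {\bf A2}.} Otherwise Lemma \ref{local} gives a factorization of $A=\pi^N(A\pi^{-N})$ of length at most $d+2$. By \eqref{gap} its length is $2$, so $\pi^N$ and $A\pi^{-N}$ are atoms. As $\pi$ divides $\pi^N$, this contradicts {\bf A1}. \hfill$\square$

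\medskip\noindent
CASE 1: $\mu(c)\ge N+2$.

Let $w$ be the product of the powers $q_\nu^N$ over all $\nu$ with $\vv_{q_\nu}(a)=1$. Then $[w]=0$ and $2\le\mu(aw)\le N+1$. Since $\vv_{q_\nu}(b)\ge N+1$ for these $\nu$, we have $bw^{-1}\in D$ and $\mu(bw^{-1})=1$. So $Vw^{-1}$ is an atom by Lemma \ref{replace}. Its cofactor $Uw$ is divisible by $\pi$, and hence is not an atom by {\bf A1}. Now \eqref{gap} and Lemma \ref{replace} give
\[
N+1\le d+2\le\max\LL(Uw)\le\mu(aw)\le N+1.
\]
Thus $\mu(aw\pi^{-N})=1$, and $A\pi^{-N}=(Uw\pi^{-N})(Vw^{-1})$ is a product of two atoms by Lemma \ref{replace}. This contradicts {\bf A2}.

\medskip\noindent
CASE 2: $\mu(c)\le N+1$ and $I=\{i\}$.

Since $l\ge N+2>\mu(c)$, a factorization of $A$ of length $l$ contains an atom $W\in\mathcal F(P)$. There are at most two primes in $A$, and none of them lies in $H$, because each is a proper divisor of $U$ or $V$. Hence $A=Wc$, and $\mu(c)\ge l-1\ge N+1$. So $\mu(c)=N+1$, and $A\pi^{-N}=W(c\pi^{-N})$ is a product of two atoms. Again this contradicts {\bf A2}.

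\medskip\noindent
CASE 3: $\mu(c)\le N+1$ and $N\le2$.

Here $N=2$ and $\mu(c)=3$. Choose $q\in\{q_1,\ldots,q_{s_i}\}$ with $\vv_q(c)=3$. By symmetry we may suppose that $\vv_q(a)=2$ and $\vv_q(b)=1$. Put
\[
a'=\begin{cases}a\pi q^{-2}&\text{if }\pi\in H,\\ \text{a prime of class }[a]&\text{if }\pi\notin H,\end{cases}
\qquad c'=a'b,\qquad A'=Ac^{-1}c',\qquad c_0=c\pi^{-2}.
\]
Then $[a']=[a]$, $[c']=[c_0]=[c]$, and $\mu(c_0)=1$. If $\pi\in H$, then $\mu(a')=1$ and $\mu(c')=\vv_q(c')=2$. In both cases $\|A'\|<\|A\|$, and $A'=(Ua^{-1}a')V$ is a product of two atoms by Lemma \ref{replace}. By {\bf A2}, $A\pi^{-2}$ is a product of at least three atoms, one of which has $D$-component $c_0$. Replacing $c_0$ by $c'$ shows that $\max\LL(A')\ge3$. So \eqref{test} provides a factorization $A'=W_1\cdots W_m$ with $m,m+1\notin\LL(A)$.

Suppose that $c'$ divides one of these atoms, say $W_1$. Then $\pi\notin H$, since otherwise $\pi$ would be a proper divisor of $W_1$. So $\pi^2$ is an atom by \eqref{normal}, and by Lemma \ref{replace}
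\[
A=\pi^2\,(W_1c'^{-1}c_0)\,W_2\cdots W_m
\]
is a factorization of length $m+1$, a contradiction.

Otherwise, after renumbering, $c'=xy$, where $x$ is the $D$-component of $W_1$ and $\vv_q(x)=1$, and where $y\ne1$ divides $W_2$ with $\mu_i(W_2y^{-1})=0$. (If $\pi\in H$, then $x$ and $y$ are the two nontrivial $D$-components among the $W_\nu$. If $\pi\notin H$, then $x=b$ and $y=a'$.) Let $x_0$ arise from $x$ by reducing every exponent modulo $2$ to $1$ or $2$. Then $[x_0]=[x]$ and $\vv_q(x_0)=1$. Since $\mu(c)=3$, the element $y_0=cx_0^{-1}$ lies in $D$, with $[y_0]=[y]$ and $\vv_q(y_0)=2$. In
\[
A=(W_1x^{-1}x_0)\,(W_2y^{-1}y_0)\,W_3\cdots W_m
\]
the first factor is an atom and the second is a product of one or two atoms, by Lemma \ref{replace}. So $m$ or $m+1$ lies in $\LL(A)$, the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{known} we may take $H$ as above. If $1\notin\Delta(H)$, then $G$ is finite with $\exp(G)\le2$ by Lemma \ref{group}, and Proposition \ref{key} gives $\Delta(H)=\emptyset$.

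1. If $G$ is infinite, then $\Delta(H)=\N$ by Lemma \ref{group}. Let $G$ be trivial, so that $H=F$, and let $x\in D_i$. If $s_i=1$ or $\mu(x)\le1$, then $\LL(x)=\{\mu(x)\}$. Otherwise $\LL(x)=[2,\mu(x)]$. Indeed, for $j\in[2,\mu(x)]$ the element $x\pi_i^{2-j}$ has all exponents at least $2$, so it is a product of an atom with $\vv_{q_1}=1$ and an atom with $\vv_{q_2}=1$. Thus every set of lengths of $H$ is a sum of intervals, and $\Delta(H)\subset\{1\}$.

2. Either all $N_i$ are at most $2$, or at most one $s_i$ exceeds $1$ by Proposition \ref{known}.2. So Proposition \ref{key} applies. By Proposition \ref{known}.3 there is a least $d\in\N\setminus\Delta(H)$, and then $\Delta(H)=[1,d-1]$.
\end{proof}

The hypothesis of Proposition \ref{key} was used only to ensure that the three cases are exhaustive. We do not know whether it can be omitted. We close with a variant of \cite[Examples 3.4.4]{GZ} which explains the choice of $a'$ in CASE 3.

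\begin{example}
Let $G=C_2^r$ with basis $e_1,\ldots,e_r$, let $n=r+1$, and put $e_n=e_1+\ldots+e_r$. For $i\in[1,n]$, let $\widehat{D_i}$ be free on two elements, both of class $e_i$. Then $A=\pi_1^3\cdots\pi_n^3$ has $\LL(A)=\{2,3n\}$. Write $\pi_1^3=ab$ with $a=q_1^2q_2$ and $b=q_1q_2^2$. Replacing $a$ by a prime of class $e_1$ yields the set of lengths $\{2,3n-2\}$, so the distance drops by two. Replacing $a$ by $a\pi_1q_1^{-2}$ yields $\{2,3n-1\}$, which supplies the distance in between.
\end{example}

\begin{thebibliography}{9}

\bibitem{BGR}
J.~Brantner, A.~Geroldinger, and A.~Reinhart, \emph{On monoids of ideals of orders in quadratic number fields}, arXiv:1901.04528.

\bibitem{GHK}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Pure and Applied Mathematics, vol.~278, Chapman \& Hall/CRC, 2006.

\bibitem{GKR}
A.~Geroldinger, F.~Kainrath, and A.~Reinhart, \emph{Arithmetic of seminormal weakly Krull monoids and domains}, J. Algebra \textbf{444} (2015), 201--245.

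\bibitem{GS}
A.~Geroldinger and W.A.~Schmid, \emph{A realization theorem for sets of distances}, arXiv:1608.06407.

\bibitem{GY}
A.~Geroldinger and P.~Yuan, \emph{The set of distances in Krull monoids}, Bull. Lond. Math. Soc. \textbf{44} (2012), 1203--1208.

\bibitem{GZ}
A.~Geroldinger and Q.~Zhong, \emph{The set of distances in seminormal weakly Krull monoids}, arXiv:1604.07986.

\bibitem{GZ19}
A.~Geroldinger and Q.~Zhong, \emph{Sets of arithmetical invariants in transfer Krull monoids}, arXiv:1805.02911.

\bibitem{Re}
A.~Reinhart, \emph{On orders in quadratic number fields with unusual sets of distances}, arXiv:2305.09267.

\end{thebibliography}

\end{document}
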